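\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp asymptotics for the three-point problem]
{Sharp eigenvalue asymptotics and trace formula for third order operators with three-point conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

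\begin{abstract}
The auxiliary spectrum of the periodic good Boussinesq equation is the spectrum of $\partial^3+p\partial+\partial p+q$ with Dirichlet conditions at three points. We obtain its asymptotics to every order, with an optimal remainder, for complex coefficients in Sobolev spaces, distributions included. The series in the trace formula is shown to be equiconvergent with a Fourier series whenever $p\in L^2$ and $q\in W_2^{-1}$, and the exponent $2$ cannot be lowered. Outside the finite-gap case, the spectra of the shifted operators determine both real coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the operator in $L^2(0,2)$ defined by
\begin{equation}\label{H}
Hy=y'''+(py)'+py'+qy,\qquad y(0)=y(1)=y(2)=0 .
\end{equation}
The coefficients are complex and 1-periodic, and $q$ may be a distribution:
$$
q=q_0+\sigma',\qquad q_0\in\C,\qquad p,\sigma\in L^1(\T),\qquad \int_0^1\sigma\,dx=0,\qquad \T=\R/\Z .
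$$
Following Mirzoev and Shkalikov \cite{MS}, we put $y^{[2]}=y''+(p+\sigma)y$ and understand $Hy$ as $(y^{[2]})'+(p-\sigma)y'+q_0y$. The domain consists of all $y$ satisfying the three conditions for which $y,y',y^{[2]}$ are absolutely continuous and $Hy\in L^2(0,2)$. Smoothness is measured by the pair $\psi=(p,\sigma)$ in the periodic Sobolev spaces $W_1^m$ and $W_2^s$. Thus, for $m\ge1$, the inclusion $\psi\in W_1^m$ means that $p^{(m)},q^{(m-1)}\in L^1(\T)$.

McKean \cite{McK} used the eigenvalues of $H$ to integrate the good Boussinesq equation on the circle, and found a trace formula for smooth coefficients. Badanin and Korotyaev \cite{BK1} treated real coefficients of finite smoothness. They obtained eigenvalue asymptotics with the errors $O(n^{1/2})$, $O(n^{-1/2})$, $O(n^{-3/2})$ in the cases $p,q\in L^1$, $p',q\in L^1$, $p'',q'\in L^1$ respectively, and proved the trace formula for $p''',q''\in L^1$. In \cite{BK2} they reached the error $O(n^{-1})$ for small coefficients of zero mean with $p',q\in L^2$, and in \cite{BK3} they solved an inverse problem in that class. Bondarenko \cite{Bo} studied an inverse problem with two spectra for real $p$ and imaginary $q$. She derived asymptotics with the errors $o(n)$, $n\ell^2$, $\ell^2$ for $\psi\in L^1,L^2,W_2^1$ respectively. For traces of two-point problems with a non-smooth lowest coefficient, see \cite{NSZ}, \cite{GN}.

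For the vector $\mathbf y=(y,y',y^{[2]})^\top$ the eigenvalue equation becomes
\begin{equation}\label{sys}
\mathbf y'=\begin{pmatrix}0&1&0\\-p-\sigma&0&1\\ \lambda-q_0&\sigma-p&0\end{pmatrix}\mathbf y .
\end{equation}
Let $M$ be its monodromy matrix, $\mathbf y(1)=M\mathbf y(0)$. It is entire in $(\lambda,\psi)\in\C\times L^1$, and $\det M=1$. The eigenvalues of $H$ are the zeros of
\begin{equation}\label{D}
D(\lambda)=D(\lambda,\psi)=\det(\mathbf e;\mathbf eM;\mathbf eM^2),\qquad \mathbf e=(1,0,0),
\end{equation}
where semicolons separate rows. We count them with their multiplicities as zeros. For $p=q=0$ we write $D=D^o$. The zeros of $D^o$ are simple and equal to $(\nu n)^3$, $n\in\Z\setminus\{0\}$, where $\nu=2\pi/\sqrt3$, see \cite[Sect.~3.2]{BK1}. Put
$$
\cD_n=\{z^3:|z-\nu n|<1\},\qquad \Gamma_N=\{\lambda:|\lambda|=\nu^3(N+\tfrac12)^3\}.
$$
By Lemma~\ref{count}, for large $N$ the spectrum consists of one point $\mu_n$ in each $\cD_n$, $|n|>N$, and of $2N$ points inside $\Gamma_N$. The latter are labeled $\mu_{\pm1},\dots,\mu_{\pm N}$ in any order.

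Let $\tau=e^{2\pi i/3}$, $\wh f_n=\int_0^1fe^{-2\pi inx}dx$ and $p_0=\wh p_0$. The oscillating part of the asymptotics is
\begin{equation}\label{gamma}
\gamma_n=\nu n\wt p_n-\wt q_n,\qquad
\wt f_n=\frac{\tau\wh f_n-\bar\tau\wh f_{-n}}{i\sqrt3}
=\frac2{\sqrt3}\int_0^1f\cos\Big(2\pi nx-\frac\pi6\Big)dx .
\end{equation}
To describe the regular part, take a smooth $\psi$. The equation
\begin{equation}\label{ric}
\chi''+3\chi\chi'+\chi^3+2p\chi+p'+\sigma'=z^3
\end{equation}
has a unique formal solution $\chi(x,z)=z+\sum_{j\ge1}\chi_j(x)z^{-j}$. Each $\chi_j$ is a polynomial without constant term in $\psi$ and its derivatives. In particular,
$$
\chi_1=-\frac{2p}3,\qquad \chi_2=\frac{p'-\sigma'}3,\qquad \chi_3=\frac{V'}3,\qquad\text{where}\quad V=q-\frac{p'}3 .
$$
Put $I_j=\int_0^1\chi_jdx$, so that $I_2=I_3=0$. Define $c_2,c_3,\dots$ by inverting a formal series:
\begin{equation}\label{cj}
w=z+\sum_{j\ge1}\frac{\tau^{-j}-\tau^j}{i\sqrt3}\,\frac{I_j}{z^j}
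\quad\Longrightarrow\quad
z^3=w^3-2p_0w+\sum_{j\ge2}\frac{c_j}{w^j}.
\end{equation}
Then $c_j$ is a polynomial in $I_1,\dots,I_{j+2}$. For instance,
$$
c_2=-\frac23\int_0^1p\sigma'dx,\qquad
c_3=\int_0^1\Big(\frac{p'^2}9+\frac{\sigma'^2}3-\frac{8p^3}{27}\Big)dx-\frac{8p_0^3}{27}.
$$
By Lemma~\ref{transf}, $c_j$ extends continuously to $W_1^j$ and to $W_2^{j-1}$. Define the remainders $r_{n,m}$ by
\begin{equation}\label{as}
\mu_n=(\nu n)^3-2p_0\nu n+q_0+\gamma_n+\sum_{j=2}^m\frac{c_j}{(\nu n)^j}+r_{n,m}.
\end{equation}
Our first theorem estimates them.

\begin{theorem}\label{T1}
i) Let $\psi\in W_1^m$ for an integer $m\ge0$. Then
$$
r_{n,m}=o(|n|^{-m})\qquad\text{as}\quad n\to\pm\infty .
$$

ii) Let $\psi\in W_2^s$ for a real $s\ge0$ and let $m=\lceil s\rceil$. Then
$$
\sum_{|n|\ge n_0}|n|^{2s}|r_{n,m}|^2\le C,
$$
where $n_0$ and $C$ depend only on $s$ and on a bound for $\|\psi\|_{W_2^s}$.

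iii) Let $s\ge0$, $m=\lceil s\rceil$, and let $\ve_n>0$ be any sequence tending to zero. Then for $q=0$ and some real $p\in W_2^s$ the sequence $n^sr_{n,m}/\ve_n$, $n\ge1$, is unbounded. In particular, the error in i) cannot be improved.
\end{theorem}

\noindent{\bf Remark.}
1) For $m=0,1,2$ the three errors of \cite{BK1} become $o(1)$, $o(n^{-1})$, $o(n^{-2})$. For $s=1$ the error $O(n^{-1})$ of \cite{BK2} becomes $n^{-1}\ell^2$, with no smallness assumption. In each of the three classes of \cite{Bo} we gain a full power of $n$.

2) Formula \eqref{as} corrects two points in the arXiv version of \cite{BK1}. The phase in \eqref{gamma} is $-\pi/6$, in agreement with \cite{BK2}, and there is no term $4p_0^2/(3\nu n)$. As a check, for constant $p$, $q=0$ and large $n>0$,
$$
\mu_n=\big((\nu n)^2-\tfrac23p\big)\big((\nu n)^2-\tfrac83p\big)^{1/2}=(\nu n)^3-2p\nu n+O(n^{-3}).
$$

\medskip

For $t\in\T$ let $H_t$ be the operator with the coefficients $p(\cdot+t)$, $q(\cdot+t)$, and let $\mu_n(t)$ be its eigenvalues. Their oscillation measures the smoothness of $\psi$, much as the gap lengths do for the Hill operator \cite{MO}.

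\begin{corollary}\label{C1}
Let $\psi\in L^2$, $s>0$, and let $n_0$ be large enough. Then $\psi\in W_2^s$ if and only if
\begin{equation}\label{osc}
\sum_{|n|\ge n_0}|n|^{2s-2}\int_0^1\Big|\mu_n(t)-\int_0^1\mu_n(u)du\Big|^2dt<\infty .
\end{equation}
\end{corollary}

We turn to the trace formula. Let $V_N(t)=\sum_{|k|\le N}\wh V_ke^{2\pi ikt}$ be the Fourier sums of the distribution $V=q-p'/3$.

\begin{theorem}\label{T2}
i) Let $\psi\in L^2$. Then, as $N\to\infty$, uniformly in $t\in\T$,
\begin{equation}\label{tr1}
\sum_{0<|n|\le N}\big(\mu_n(t)-\mu_n(0)\big)=V_N(0)-V_N(t)+o(1).
\end{equation}

ii) Let $\psi\in W_2^s$ for some $s>0$; this holds, for example, if $p',q\in L^1$. Then, uniformly in $t\in\T$,
\begin{equation}\label{tr2}
\sum_{0<|n|\le N}\big(\mu_n(t)-q_0\big)=q_0-V_N(t)+o(1).
\end{equation}

iii) For each $r\in[1,2)$ there is a real $p\in L^r$ such that for $q=p'/3$, when $V=0$, the left side of \eqref{tr1} is unbounded at $t=\frac12$.
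\end{theorem}

\noindent{\bf Remark.}
1) Under the assumption of ii), the symmetrically summed series $\sum(\mu_n(t)-q_0)$ converges if and only if the Fourier series of $V$ converges at $t$. Hence it converges to $q_0-V(t)$ uniformly if $V$ is H\"older continuous, and almost everywhere if $V\in L^r$, $r>1$ (Carleson--Hunt). By Kolmogorov's example, it diverges everywhere for $p=0$ and some $q\in L^1$.

2) If $\psi\in W_2^s$ with $s>\frac32$, then Theorem~\ref{T1} gives $\sum_n\sup_t|\mu_n(t)-\mu_n(0)|<\infty$. So the trace formula of \cite{BK1} is recovered together with its absolute convergence.

\medskip

In \cite{BK1} one coefficient is found from the functions $\mu_n(t)$, the other coefficient, and some values at $t=0$. As a rule, no such extra data are needed.

\begin{theorem}\label{T3}
i) In the class $\psi\in L^2$, the spectra of $H_t$, $t\in\T$, counted with multiplicities, determine $p_0$, $q_0$ and $V$.

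ii) Let two real pairs $(p,q)$ and $(p^*,q^*)$ of this class have the same spectra for all $t\in\T$. If $\mu_n(\cdot)$ is non-constant for infinitely many $n$, then $p=p^*$ and $q=q^*$.
\end{theorem}

In the remaining, finite-gap, case the coefficients are $C^\infty$ by Corollary~\ref{C1}. We do not prove uniqueness there.

Section~2 outlines the method. Section~3 gives a factorization of $D$ and the Counting Lemma. The asymptotics are proved in Section~4, the trace formula in Section~5, and Theorem~\ref{T3} in Section~6. Section~7 contains both sharpness statements.

\section{Sketch of proofs}

The constant $q_0$ only shifts the spectrum, so we take $q_0=0$ unless stated otherwise. We write $\|\cdot\|_r$ for the norm in $L^r(0,1)$, and $\psi_t=\psi(\cdot+t)$, $\psi^-(x)=\psi(-x)$.

For large $\lambda=z^3$ with $\Re\lambda\ge0$, one solution of \eqref{sys} grows much faster than the other two. In \cite{BK1} its interaction with them is estimated within Birkhoff's method, and half a power of $n$ is lost. We remove this interaction exactly, by a periodic change of variables. This is a matrix version of McKean's reduction of order \cite{McK}, see also \cite{BK4}. The eigenvalues are then found from a $2\times2$ system.

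The sum of the eigenvalues inside $\Gamma_N$ is a contour integral of $\log(D/D^o)$. On balls of $L^2$ its nonlinear part is bounded uniformly in $N$, apart from one quadratic form. This form is invariant under shifts and cancels in \eqref{tr1}.

In both problems we first prove uniform bounds, and then use analyticity in $\psi$ in the following way.

\begin{lemma}\label{an}
Let $f_N$ be functions on subsets of a complex Banach space. Assume that on each ball all $f_N$ with large $N$ are defined, analytic and bounded by a common constant. Then

i) the differentials satisfy $\|df_N(0)\|=O(1)$;

ii) if $f_N\to0$ on a dense set, then $f_N\to0$ at every point.
\end{lemma}

\begin{proof}
Cauchy's estimate on complex lines bounds $df_N$ on each ball, uniformly for large $N$. This gives i) and equicontinuity, which implies ii).
\end{proof}

\section{Characteristic function}

\subsection{Preliminary relations}
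Let $\mathcal J=\diag(1,-1,1)$. If $\mathbf y$ solves \eqref{sys} for $(\lambda,\psi)$, then $\mathcal J\mathbf y(-x)$ solves it for $(-\lambda,\psi^-)$. The new monodromy matrix is $\mathcal JM^{-1}\mathcal J$, so that $D(-\lambda,\psi^-)=-\det(\mathbf e;\mathbf eM^{-1};\mathbf eM^{-2})$. Multiplying the rows by $M^2$ we get the first of the identities
\begin{equation}\label{sym}
D(-\lambda,\psi^-)=D(\lambda,\psi),\qquad D(\bar\lambda,\bar\psi)=\overline{D(\lambda,\psi)} ,
\end{equation}
and the second is clear. It is therefore enough to consider $\lambda=z^3$ with $z$ in
$$
\cZ=\{z:|z|\ge1,\ |\arg z|\le\pi/6,\ \Im z\ge-1\}.
$$
Put $\tau_j=\tau^j$, $\cT=\diag(\tau_1,\tau_2,\tau_3)$ and $\Omega=((\tau_kz)^{j-1})_{j,k=1}^3$. The substitution $\mathbf y=\Omega Y$ turns \eqref{sys} into
$$
Y'=\Big(z\cT+\frac Bz\Big)Y,\qquad
B_{jk}=-\frac{(p+\sigma)\bar\tau_j+(p-\sigma)\tau_j\tau_k}3 .
$$
Here $B_{12}=\frac\tau3(p-i\sqrt3\sigma)$ and $B_{21}=\frac{\bar\tau}3(p+i\sqrt3\sigma)$. Since $\wh q_n=i\sqrt3\nu n\wh\sigma_n$, we have
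\begin{equation}\label{B}
\wh B_{12,n}-\wh B_{21,-n}=\frac{i\sqrt3\,\gamma_n}{3\nu n},\qquad B_{11}-B_{22}=\frac{2ip}{\sqrt3}.
\end{equation}

\subsection{Factorization}
More generally, let $U(x)$ be an invertible, periodic, absolutely continuous matrix. The substitution $\mathbf y=\Omega UY$ gives an equation
\begin{equation}\label{G}
Y'=(z\cT+G)Y,\qquad G\in L^1(\T).
\end{equation}
Let $g$ be the $L^1$ norm of the off-diagonal part of $G$. We split any $3\times3$ matrix as $F=F^\parallel+F^\perp$, where $F^\perp$ keeps the entries $13,23,31,32$.

For these four entries $jk$ and $z\in\cZ$, the number $\alpha=z(\tau_j-\tau_k)$ satisfies $|\Re\alpha|\ge\frac{\sqrt3}2|z|$. So for periodic $F=F^\perp$ the equation $X'-z[\cT,X]=F$ has the periodic solution $X=X^\perp=KF$, where
$$
(KF)_{jk}(x)=\int_0^1\frac{e^{\alpha u}}{1-e^\alpha}F_{jk}(x-u)du .
$$
The kernel has $L^r$ norm at most $C|z|^{-1/r}$, $1\le r\le\infty$. Hence
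\begin{equation}\label{K}
\|KF\|_\infty\le C\|F\|_1,\qquad \|KF\|_\infty\le \frac{C\|F\|_2}{|z|^{1/2}},\qquad \|KF\|_2\le \frac{C\|F\|_2}{|z|}.
\end{equation}
In the next two lemmas we assume that
\begin{equation}\label{small}
z\in\cZ,\qquad \|U-\one\|_\infty\le\ve_0,\qquad\|G\|_1\le\ve_0,
\end{equation}
where $\ve_0$ is a small absolute constant. The constants in these lemmas are absolute.

\begin{lemma}\label{split}
There is a periodic absolutely continuous $X=X^\perp$ with $\|X\|_\infty\le Cg$ such that the substitution $Y=(\one+X)\wt Y$ turns \eqref{G} into the block diagonal system
\begin{equation}\label{A}
\wt Y'=(z\cT+A)\wt Y,\qquad A=G^\parallel+G^\perp X .
\end{equation}
If $G\in L^2$, then
\begin{equation}\label{L2}
\|G^\perp X\|_1+\|X-KG^\perp\|_\infty\le C|z|^{-1}\|G\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We need $X'=(z\cT+G)(\one+X)-(\one+X)(z\cT+A)$. This holds if
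$$
X=K\big(G^\perp+[G^\parallel,X]-XG^\perp X\big).
$$
By the first estimate in \eqref{K}, the right side is a contraction of the unit ball in the space of continuous periodic matrices $X=X^\perp$. The fixed point satisfies $\|X\|_\infty\le Cg+C\ve_0\|X\|_\infty$, which gives the required bound. The third estimate in \eqref{K} gives $\|X\|_2\le C|z|^{-1}\|G\|_2$. So $G^\perp X$, $[G^\parallel,X]$ and $XG^\perp X$ have $L^1$ norms at most $C|z|^{-1}\|G\|_2^2$, and \eqref{L2} follows.
\end{proof}

Put
$$
\kappa_j(x)=\tau_jzx+\int_0^xA_{jj}du,\qquad
\theta(x)=\kappa_1(x)-\kappa_2(x)=i\sqrt3zx+\int_0^x(A_{11}-A_{22})du .
$$
Let $\cM(x)$ be the fundamental matrix of the upper $2\times2$ block of \eqref{A}, with $\cM(0)=\one$, and define
\begin{gather*}
(a_{jk})=e^{-\kappa_2(1)}\cM(1),\qquad \Delta=\det\big(\one-e^{-\kappa_3(1)}\cM(1)\big),\\
S=U(0)(\one+X(0)),\qquad v=(v_1,v_2,v_3)=(1,1,1)S,\qquad \rho=v_1/v_2 .
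\end{gather*}

\begin{lemma}\label{fact}
i) The characteristic function has the form
\begin{equation}\label{DE}
D(z^3)=\frac{v_1v_2v_3}{\det\Omega\det S}\,e^{\kappa_2(1)+2\kappa_3(1)}\Delta E,\qquad
E=a_{22}-a_{11}+\rho a_{12}-\frac{a_{21}}\rho .
\end{equation}

ii) With the double integrals taken over $0<u<x<1$,
\begin{equation}\label{a}
\begin{aligned}
a_{21}&=\int_0^1A_{21}e^{\theta(x)}dx+O(g^3),\qquad
a_{12}=\int_0^1A_{12}e^{\theta(1)-\theta(x)}dx+O(g^3),\\
a_{22}&=1+\iint A_{21}(x)A_{12}(u)e^{\theta(x)-\theta(u)}du\,dx+O(g^4),\\
a_{11}&=e^{\theta(1)}+\iint A_{12}(x)A_{21}(u)e^{\theta(1)-\theta(x)+\theta(u)}du\,dx+O(g^4).
\end{aligned}
\end{equation}

iii) We have $e^{-\kappa_3(1)}\cM(1)=O(e^{-|z|/2})$ and
$$
\Delta=(1-e^{(\tau_1-1)z})(1-e^{(\tau_2-1)z})\big(1+O(\|G\|_1)\big).
$$
In particular, $D(z^3)=0$ if and only if $E=0$.
\end{lemma}

\begin{proof}
i) We have $M=\Omega S\wt M(\Omega S)^{-1}$ with $\wt M=\diag(\cM(1),e^{\kappa_3(1)})$, and $\mathbf e\Omega S=v$. Hence $D\det(\Omega S)=\det(v;v\wt M;v\wt M^2)$. Let $P$ be the characteristic polynomial of $\cM(1)$. Without changing the determinant, we may replace the last row by $vP(\wt M)=(0,0,v_3e^{2\kappa_3(1)}\Delta)$. The complementary minor equals $v_1v_2e^{\kappa_2(1)}E$.

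ii) Expand $\cM(1)$ in powers of $A_{12}$ and $A_{21}$, whose $L^1$ norms are $O(g)$. The term of order $l$ in $a_{jk}$ is an integral over $0<x_1<\dots<x_l<1$. Its integrand is a product of $l$ such entries and of $\exp\int_{\mathcal I}\theta'dx$, where $\mathcal I$ is the union of every second interval of this partition of $[0,1]$. The exponential is bounded by $\exp(\sqrt3+\|A_{11}-A_{22}\|_1)$, because $\Im z\ge-1$. So the term is at most $C(Cg)^l/l!$. Diagonal entries contain only even $l$, and the other entries only odd $l$. The terms with $l\le2$ are those in \eqref{a}.

iii) By ii), $(a_{jk})=\diag(e^{i\sqrt3z},1)+O(\|G\|_1)$. Moreover, $\kappa_2(1)-\kappa_3(1)=(\tau_2-1)z+O(\|G\|_1)$ and $\Re((\tau_j-1)z)\le-\frac{\sqrt3}2|z|$ for $j=1,2$. This gives both estimates. Finally, the numbers $v_j$ are close to $1$.
\end{proof}

\subsection{Counting Lemma}
We need a version of \cite[Lemma 5.2]{BK1} which is uniform in $\psi$.

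\begin{lemma}\label{count}
There is $\ve_*>0$ such that the following holds for all $N\ge1$ and $\|\psi\|_1<\ve_*N$. The function $D$ has $2N$ zeros inside $\Gamma_N$, exactly one zero in each $\cD_n$, $|n|\ge N$, and no further zeros outside $\Gamma_N$. Moreover,
\begin{equation}\label{int}
\begin{aligned}
\Sigma_N(\psi):=\sum_{0<|n|\le N}\mu_n&=-\frac1{2\pi i}\oint_{\Gamma_N}\log\frac D{D^o}\,d\lambda,\\
\mu_n-(\nu n)^3&=-\frac1{2\pi i}\oint_{\partial\cD_n}\log\frac D{D^o}\,d\lambda,\qquad |n|\ge N.
\end{aligned}
\end{equation}
These functions are analytic on the ball $\|\psi\|_1<\ve_*N$ and real for real $\psi$, and $|\Sigma_N|\le CN^3$ on this ball.
\end{lemma}

\begin{proof}
Take $U=\one$, $G=B/z$. Let $z\in\cZ$, $|z|\ge N$ and $\operatorname{dist}(z,\nu\Z)\ge1$. Then $E=1-e^{i\sqrt3z}+O(\ve_*)$, and $1-e^{i\sqrt3z}$ is bounded away from zero. Comparing \eqref{DE} with the same formula for $\psi=0$, we get $|D/D^o-1|\le\frac12$ for small $\ve_*$. By \eqref{sym} this holds for all $|\lambda|\ge N^3$ outside the domains $\cD_n$. Rouch\'e's theorem gives the numbers of zeros. Integrating $\oint\lambda\,d\log(D/D^o)$ by parts gives \eqref{int}, and the other assertions follow from \eqref{int} and \eqref{sym}.
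\end{proof}

\section{Eigenvalue asymptotics}

\subsection{Diagonalization to an arbitrary order}
We use the classical formal diagonalization, see \cite[Ch.~V]{F}. Its first two steps were used in \cite{BK1}.

\begin{lemma}\label{transf}
Let $m\ge0$ be an integer.

i) The functionals $I_j$ extend to continuous polynomials on $W_1^m$ for $j\le m+2$, and on $W_2^m$ for $j\le m+3$.

ii) Let $\psi$ lie in a bounded subset of $W_1^m$ and let $|z|$ be large. There is a matrix $U=\one+\sum_{j=2}^{m+1}U_jz^{-j}$, with $U_j$ bounded in $W_1^1$, such that in \eqref{G}
\begin{equation}\label{Gm}
G=\Lambda+z^{-m-1}(F+F_1+z^{-1}F_2)+O(z^{-m-3})\quad\text{in }L^1 .
\end{equation}
The matrix $\Lambda$ is diagonal, $\Lambda=z^{-1}\diag B+O(z^{-2})$ in $L^1$, and
\begin{equation}\label{Lam}
\int_0^1\Lambda_{kk}dx=\sum_{j=1}^{m+2}I_j(\tau_kz)^{-j}.
\end{equation}
The matrices $F,F_1,F_2$ are off-diagonal, $F_{jk}=(\tau_j-\tau_k)^{-m}B_{jk}^{(m)}$, and $F_1,F_2$ are polynomials in $\psi,\dots,\psi^{(m-1)}$, equal to zero if $m=0$. The matrices $U_2,U_3$ are linear in $\psi$.
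\end{lemma}

\begin{proof}
Put $U_0=\one$, $U_1=0$. For $j\ge1$ define diagonal $\Lambda_j$ and off-diagonal $U_{j+1}$ by
$$
\Lambda_j-[\cT,U_{j+1}]=R_j:=BU_{j-1}-U_j'-\sum_{l=1}^{j-2}U_{j-l}\Lambda_l .
$$
Assign the weight $k+2$ to $\psi^{(k)}$. By induction, $R_j$, $\Lambda_j$ and $U_{j+1}$ are differential polynomials of weight $j+1$. A nonlinear monomial of weight $l$ contains only derivatives of order at most $l-4$. We have $\Lambda_j=\diag(BU_{j-1})$, which has no linear part for $j\ge2$. Hence $\int\Lambda_jdx$ is continuous on $W_1^m$ for $j\le m+2$. In $\Lambda_{m+3}$ the derivative $\psi^{(m)}$ occurs only in quadratic monomials, so its integral is continuous on $W_2^m$.

For smooth $\psi$, the recursion says that the formal series $U=\sum U_jz^{-j}$ and $\Lambda=\sum\Lambda_jz^{-j}$ annihilate
$$
\mathcal R=(z\cT+B/z)U-U'-U(z\cT+\Lambda).
$$
Thus $\big(\sum_lU_{lk}\big)\exp\int(\tau_kz+\Lambda_{kk})dx$ formally solves the scalar equation. Its logarithmic derivative solves \eqref{ric}, and so equals $\chi(x,\tau_kz)$. Integration over a period gives $\int_0^1(\Lambda_j)_{kk}dx=\tau_k^{-j}I_j$. This proves i).

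Now let $\psi\in W_1^m$. Truncate $U$ at $j=m+1$ and $\Lambda$ at $j=m+2$. Then \eqref{Lam} holds, $G=\Lambda+U^{-1}\mathcal R$, $U^{-1}=\one+O(z^{-2})$, and in $L^1$
$$
\mathcal R=\frac{R_{m+1}-\Lambda_{m+1}}{z^{m+1}}+\frac{F_2}{z^{m+2}}+O(z^{-m-3}),
$$
where $F_2=BU_{m+1}-\Lambda_{m+2}-\sum_{l=1}^mU_{m+2-l}\Lambda_l$. Both numerators are off-diagonal. By the recursion, the linear part of the first one is $F$; let $F_1$ be the rest. The matrices $F_1,F_2$ have no linear part and have weights at most $m+3$. This proves ii).
\end{proof}

\subsection{Asymptotics for integer smoothness}
Fix an integer $m\ge0$. We denote by $\ell_n$ any sequence, depending on $\psi$ and defined for large $|n|$, which is bounded in $\ell^\infty$ on bounded subsets of $W_1^m$ and bounded in $\ell^2$ on bounded subsets of $W_2^m$. For example, $O(1/n)=\ell_n$ and $\wh B_{\pm n}=n^{-m}\ell_n$.

\begin{lemma}\label{main}
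i) The remainders satisfy $r_{n,m}=n^{-m}\ell_n$.

ii) For each fixed $n\ne0$ we have $\mu_n=(\nu n)^3-2p_0\nu n+\gamma_n+O(\|\psi\|_1^2)$ as $\|\psi\|_1\to0$.
\end{lemma}

\begin{proof}
The solution of \eqref{ric} for $\psi^-$ is $-\chi(-x,-z)$. Hence $c_j(\psi^-)=(-1)^{j+1}c_j(\psi)$. Also $\gamma_n(\psi^-)=-\gamma_{-n}(\psi)$, and $\mu_n(\psi^-)=-\mu_{-n}(\psi)$ by \eqref{sym}. So we may assume that $n>0$. Write $\mu_n=z^3$ with $|z-\nu n|<1$.

i) Take $U$ from Lemma~\ref{transf}. For large $n$ the conditions \eqref{small} hold, $g=O(n^{-m-1})$ and $\rho=1+O(1/n)$. We claim that
\begin{equation}\label{GX}
\|A-G^\parallel\|_1=\|G^\perp X\|_1=n^{-m-2}\ell_n .
\end{equation}
Indeed, the left side is $O(g^2)=O(n^{-2m-2})$. This suffices for $m\ge1$, and gives the $\ell^\infty$ bound for $m=0$. For $m=0$ and $\psi\in L^2$ the left side is $O(n^{-3})$ by \eqref{L2}.

Put $\delta=\theta(1)-2\pi in$. Then $|\delta|<2$ for large $n$. The equation $E=0$ and \eqref{a} give $e^\delta=1+O(g)$, so that $\delta=O(1/n)$. By \eqref{B}, \eqref{Gm} and \eqref{GX},
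\begin{equation}\label{theta}
\theta(x)=2\pi inx+\delta x+\frac{\beta(x)}z+O(n^{-2}),\qquad
\beta(x)=\frac{2i}{\sqrt3}\int_0^x(p-p_0)du .
\end{equation}
Insert \eqref{Gm} and $e^{\theta(x)}=e^{2\pi inx}(1+\delta x+\beta/z+O(n^{-2}))$ into the formula for $a_{21}$. The Fourier coefficients of $F_1$ and $F_2$ are $n^{-1}\ell_n$, by integration by parts. The Fourier coefficients of the products of $F,F_1,F_2$ with $x$ or $\beta(x)$ are $\ell_n$, and they enter with an additional factor $O(1/n)$. Finally, $\wh F_{21,-n}=(\nu n)^m\wh B_{21,-n}$ and $z=\nu n(1+O(1/n))$. The same argument applies to $a_{12}$, and we obtain
\begin{equation}\label{a12}
a_{21}=\frac{\wh B_{21,-n}}{\nu n}+\frac{\ell_n}{n^{m+2}},\qquad
a_{12}=\frac{\wh B_{12,n}}{\nu n}+\frac{\ell_n}{n^{m+2}} .
\end{equation}

The double integrals in \eqref{a} are $n^{-m-2}\ell_n$. For $m\ge1$ this follows from the bound $O(g^2)$. For $m=0$ the first of them equals
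$$
\frac1{z^2}\int_0^1f(x)e^{2\pi inx}dx+O(n^{-3}),\qquad f(x)=\int_0^{1-x}B_{21}(u+x)B_{12}(u)du,
$$
and $\|f\|_r\le\|B\|_1\|B\|_r$ for $r=1,2$. The second has the same form, with the indices $1,2$ exchanged and $-n$ in place of $n$.

By \eqref{B} and \eqref{a12}, the equation $E=0$ now reads
$$
e^\delta-1=\frac{i\sqrt3\,\gamma_n}{3(\nu n)^2}+\frac{\ell_n}{n^{m+2}} .
$$
In particular,
\begin{equation}\label{delta}
\delta=n^{-m-1}\ell_n ,
\end{equation}
so we may replace $e^\delta-1$ by $\delta$. Let $w$ be the first series in \eqref{cj} truncated at $j=m+2$. By \eqref{Lam} and \eqref{GX}, $\theta(1)=i\sqrt3w+n^{-m-2}\ell_n$. Therefore
$$
w-\nu n=\frac{\gamma_n}{3(\nu n)^2}+\frac{\ell_n}{n^{m+2}}=n^{-m-1}\ell_n .
$$
By \eqref{cj}, $z^3=\Phi(w)+O(n^{-m-1})$, where $\Phi(w)=w^3-2p_0w+\sum_{j=2}^mc_jw^{-j}$. On the segment between $\nu n$ and $w$ we have $\Phi'=3(\nu n)^2+O(1)$. Hence $z^3=\Phi(\nu n)+\gamma_n+n^{-m}\ell_n$, as claimed.

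ii) Take $U=\one$. By Lemma~\ref{count} with $N=1$, we have $z=\nu n+O(\|\psi\|_1)$. Keeping the terms of first order in \eqref{a} and using \eqref{B}, we rewrite $E=0$ as
$$
z-\nu n+\frac{2p_0}{3\nu n}=\frac{\gamma_n}{3(\nu n)^2}+O(\|\psi\|_1^2).
$$
This gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} i), ii)]
By Lemma~\ref{main}~i), the analytic functions $n^mr_{\pm n,m}$ are uniformly bounded on balls of $W_1^m$ and tend to zero on the dense subset $W_2^m$. Lemma~\ref{an} gives i).

For integer $s$, statement ii) is contained in Lemma~\ref{main}~i). For $m-1<s<m$ we interpolate, as was done for Sturm--Liouville operators in \cite{SS}, \cite{KT}. We have $r_{n,m}=r_{n,m-1}-c_m(\nu n)^{-m}$, where $c_1=0$, and $c_m$ is bounded on balls of $W_2^{m-1}$. So for both $j=m-1$ and $j=m$ the sequence $(|n|^jr_{n,m})_{|n|\ge n_0}$ has $\ell^2$ norm at most $C(R)$ on the ball $\|\psi\|_{W_2^j}\le R$, with $n_0=n_0(R)$.

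Use the norm $\|\psi\|_{W_2^s}^2=\sum(1+|k|)^{2s}|\wh\psi_k|^2$. Let $\psi$ be a trigonometric polynomial with $\|\psi\|_{W_2^s}\le R$, and put
$$
\psi^\zeta=\sum_k(1+|k|)^{s-\zeta}\wh\psi_ke^{2\pi ikx},\qquad m-1\le\Re\zeta\le m .
$$
Its norm in $W_2^{\Re\zeta}$ is at most $R$. For a finitely supported unit vector $(b_n)_{|n|\ge n_0}$ in $\ell^2$, the function $\sum b_n|n|^\zeta r_{n,m}(\psi^\zeta)$ is analytic and bounded in the strip. On the boundary its modulus is at most $C(R)$. By the three lines theorem the same holds at $\zeta=s$. This proves ii) for trigonometric polynomials. The general case follows from the continuity of $r_{n,m}$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
The quantities $p_0$ and $c_j$ are invariant under shifts. By \eqref{gamma}, the function $\gamma_n(\psi_t)$ of $t$ has zero mean, and
$$
\int_0^1\big(|\gamma_n(\psi_t)|^2+|\gamma_{-n}(\psi_t)|^2\big)dt
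=\frac23(\nu n)^2\sum_{k=\pm n}\big(|\wh p_k|^2+3|\wh\sigma_k|^2\big).
$$
Suppose that $\psi\in W_2^m$ for an integer $m\ge s-1$. Theorem~\ref{T1}~ii), integrated in $t$, shows that the remainders $r_{n,m}(\psi_t)$ contribute a finite amount to \eqref{osc}. So in this case \eqref{osc} is equivalent to $\psi\in W_2^s$. Taking $m=\lceil s\rceil-1$ gives necessity. For sufficiency, apply the equivalence successively with the exponents $\min(s,1),\min(s,2),\dots$.
\end{proof}

\section{Trace formula}

\subsection{Estimates of the contour integral}
From \eqref{gamma} we get $\gamma_n+\gamma_{-n}=-\wh V_n-\wh V_{-n}$. By Lemma~\ref{main}~ii), the differential of $\Sigma_N$ at zero is therefore $\psi\mapsto-V_N(0)$. Put
\begin{equation}\label{TN}
T_N(\psi)=\Sigma_N(\psi)+V_N(0)=\Sigma_N(\psi)-d\Sigma_N(0)\psi .
\end{equation}

\begin{lemma}\label{trace}
i) On bounded subsets of $W_1^3$ we have $T_N=O(1/N)$.

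ii) On bounded subsets of $L^2$ we have $T_N=Q_N+O(1)$, where $Q_N$ are continuous quadratic forms on $L^2$ such that
\begin{equation}\label{Q}
Q_N(\psi_t)=Q_N(\psi),\qquad |Q_N(\psi)|\le C\sum_k|\wh\psi_k|^2\log(2+|k|),
\end{equation}
with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Let $z$ run over the arc $\mathcal C_N=\{|z|=\nu(N+\frac12),\ 0\le\arg z\le\frac\pi6\}$. There $1-e^{i\sqrt3z}$ is bounded away from zero. The points $z^3$ fill a quarter of $\Gamma_N$. By \eqref{sym}, the other quarters are obtained by replacing $\psi$ with $\psi^-$, $\bar\psi$ or $\bar\psi^-$, and conjugating the result in the last two cases. These operations preserve complex linear and quadratic functionals, as well as shift invariance. So it suffices to estimate $\log(D/D^o)$ on $\mathcal C_N$. Below, $L$ denotes various continuous linear functionals of $\psi$, which depend continuously on $z$.

i) Apply Lemma~\ref{transf} with $m=3$. Then $g=O(N^{-4})$ and
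$$
S=\one+U_2(0)z^{-2}+U_3(0)z^{-3}+O(N^{-4}).
$$
Hence $\log(v_1v_2v_3/\det S)=L+O(N^{-4})$. Since $I_2=I_3=0$, we also have
$$
\kappa_j(1)=\tau_jz-\frac{2p_0}{3\tau_jz}+O(N^{-4}),\quad E=1-e^{\theta(1)}+O(N^{-4}),\quad \Delta=1+O(N^{-4}).
$$
The same formulas hold for the constant pair $\psi^0=(p_0,0)$. So \eqref{DE} gives
$$
\log\frac{D(\lambda,\psi)}{D(\lambda,\psi^0)}=L+O(N^{-4}).
$$
By \eqref{sym} the function $D(\cdot,\psi^0)$ is even, and thus $\Sigma_N(\psi^0)=0$. Now \eqref{int} yields $\Sigma_N=L_N+O(1/N)$ with linear $L_N$. Lemma~\ref{an}~i), applied to $N(\Sigma_N-L_N)$, gives $\|d\Sigma_N(0)-L_N\|=O(1/N)$. This proves i).

ii) Take $U=\one$, $G=B/z$. By \eqref{K} and \eqref{L2},
\begin{equation}\label{e1}
\|A-z^{-1}B^\parallel\|_1+\|X-KG^\perp\|_\infty=O(N^{-3}),\qquad \|KG^\perp\|_\infty=O(N^{-3/2}).
\end{equation}
Consequently $\kappa_j(1)=\tau_jz+z^{-1}\int_0^1B_{jj}dx+O(N^{-3})$, and for $0\le u\le x\le1$
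\begin{equation}\label{e2}
e^{\theta(x)-\theta(u)}=e^{i\sqrt3z(x-u)}\Big(1+O\Big(\frac1N\int_u^x|B|+N^{-3}\Big)\Big).
\end{equation}
Put $\eta=\frac{\sqrt3}2\Im z\ge0$, so that $|e^{i\sqrt3zx}|=e^{-2\eta x}$, and let
$$
h=h(\eta)=\int_0^1|B(x)|\big(e^{-\eta x}+e^{-\eta(1-x)}\big)dx,\qquad \omega=N^{-3/2}+\frac hN=O\Big(\frac1N\Big).
$$
Call a quantity \emph{tame} if it equals $L+O(\omega^2)$ with $L=O(\omega)$. Sums of tame quantities are tame, and their products are $O(\omega^2)$. If $f$ is tame, then so is $\log(1+f)$. We go through the factors of \eqref{DE}.

By \eqref{e1}, $X(0)$ is tame. Hence so are $\rho^{\pm1}-1$ and $\log(v_1v_2v_3/\det S)$. The difference $e^{\theta(1)}-e^{i\sqrt3z}$ is tame, because $e^{-\eta}\|B\|_1\le h$.

By \eqref{a}, \eqref{e1} and \eqref{e2}, the entry $a_{21}$ differs from $z^{-1}\int_0^1B_{21}e^{i\sqrt3zx}dx=O(\omega)$ by at most
$$
\frac C{N^3}+\frac C{N^2}\iint_{0<u<x<1}|B(x)||B(u)|e^{-2\eta x}du\,dx\le C\omega^2 ,
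$$
since $2x\ge x+u$. Thus $a_{21}$ is tame. The same holds for $a_{12}$, with $1-x$ in place of $x$. The double integral in $a_{11}$ is $O(\omega^2)$, since its exponential factor is $O(e^{-\eta(1-x)}e^{-\eta u})$.

It remains to consider
$$
a_{22}-1=\frac1{z^2}\int_0^1du\int_u^1B_{21}(x)B_{12}(u)e^{i\sqrt3z(x-u)}dx+O(N^{-3}).
$$
Extend the inner integration to $u<x<u+1$. In the added region $x=1+x'$ with $0<x'<u$, and the exponential is at most $e^{-\eta x'}e^{-\eta(1-u)}$ in modulus. So the added term is $O(\omega^2)$. By Parseval's identity, the extended expression equals $(1-e^{i\sqrt3z})J$, where
$$
J=\frac i{\sqrt3z^2}\sum_{k\in\Z}\frac{\wh B_{12,k}\wh B_{21,-k}}{z-\nu k}=O(N^{-2}).
$$
Therefore $E=(1-e^{i\sqrt3z})(1+J+f)$ with a tame $f$. Since $Jf$, $J^2$ and $\Delta-1$ are $O(N^{-3})$, formula \eqref{DE} gives
\begin{equation}\label{logD}
\log(D/D^o)=L+J+O(\omega^2).
\end{equation}

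On $\mathcal C_N$ we have $|d\lambda|\le CN^2d\eta$. By Hilbert's inequality, $\int_0^\infty h^2d\eta\le C\|B\|_2^2$. Hence
$$
\int_{\mathcal C_N}\omega^2|d\lambda|\le C+C\int_0^\infty h^2d\eta=O(1).
$$
The quadratic form $J$ is continuous on $L^2$ and invariant under shifts. Moreover,
$$
\int_{\mathcal C_N}\frac{|dz|}{|z-\nu k|}\le C\log(2+|k|).
$$
Indeed, $|z-\nu k|\ge cN$ for $k\le N/2$, while $|z-\nu k|\ge\max(\nu/2,\Im z)$ for $k>N/2$.

Substituting \eqref{logD} into \eqref{int}, we get $\Sigma_N=L_N+Q_N+O(1)$, where $L_N$ is linear and $Q_N$ satisfies \eqref{Q}. By Lemma~\ref{an}~i), $\|d\Sigma_N(0)-L_N\|=O(1)$. This proves ii).
\end{proof}

\subsection{Equiconvergence}

\begin{proof}[Proof of Theorem~\ref{T2} i), ii)]
Let $(t_N)$ be any sequence in $\T$. By Lemma~\ref{trace}~ii), the analytic functions $T_N(\psi_{t_N})-T_N(\psi)$ are uniformly bounded on balls of $L^2$, since $Q_N$ cancels. By Lemma~\ref{trace}~i) they tend to zero for smooth $\psi$. By Lemma~\ref{an}~ii) they tend to zero for every $\psi\in L^2$. As $(t_N)$ is arbitrary, \eqref{tr1} holds uniformly in $t$.

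If $s>0$, then \eqref{Q} shows that $Q_N$ is bounded on balls of $W_2^s$, uniformly in $N$. The same argument applied to $T_N(\psi_{t_N})$ gives \eqref{tr2}.
\end{proof}

\section{Recovering the coefficients}

The level sets of $\mu_n(\cdot)$ consist of zeros of Floquet solutions. This allows us to use the idea of McLaughlin's inverse nodal problem \cite{McL}.

\begin{proof}[Proof of Theorem~\ref{T3}]
i) Here $q_0$ is arbitrary. Theorem~\ref{T1}~ii) with $s=0$, integrated in $t$, gives $\int_0^1\mu_n(t)dt=(\nu n)^3-2p_0\nu n+q_0+o(1)$. This determines $p_0$ and $q_0=\wh V_0$. Multiplying \eqref{tr1} by $e^{-2\pi ikt}$, integrating, and letting $N\to\infty$, we find $\wh V_k$ for $k\ne0$.

ii) By i), we may take $q_0=q_0^*=0$, and it suffices to prove that $\beta=\beta^*$, see \eqref{theta}. By \eqref{sym} we may assume that $\mu_n(\cdot)$ is non-constant for infinitely many positive $n$. Let $n\to\infty$ along these indices, and put $\lambda=z^3=\mu_n(0)$ with $z>0$. Apply Lemma~\ref{split} with $U=\one$. By \eqref{K} and \eqref{L2}, $\|X\|_\infty=O(n^{-3/2})$.

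\emph{Step 1: the level set.} The shift $y\mapsto y(\cdot+1)$ acts on the solutions of the scalar equation. By Lemma~\ref{fact}~iii), its eigenvalue $e^{\kappa_3(1)}$ is simple and strictly largest in modulus. The corresponding eigenvector $e^{\kappa_3(x)}(1+o(1))$ has no zeros. The complementary invariant subspace $\cY$ is given by $\wt Y_3=0$. It is invariant under complex conjugation, since the equation is real.

By the Cayley--Hamilton theorem, the solutions vanishing at $t,t+1,t+2$ form a subspace invariant under the shift. If it is non-trivial, it contains an eigenvector. Hence
\begin{equation}\label{level}
\mu_n(t)=\lambda\iff\text{some eigenvector of the shift in $\cY$ vanishes at $t$}.
\end{equation}
Since $\dim\cY=2$ and $\mu_n(\cdot)$ is non-constant, the shift is not scalar on $\cY$. So it has at most two eigenvectors there, up to factors. One of them, $y_1$, vanishes at $0$.

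\emph{Step 2: the zeros.} By \eqref{theta} and \eqref{delta} with $m=0$,
$$
e^{\theta(x)}=\varphi(x)+o(1/n),\qquad \varphi(x)=e^{2\pi inx+\beta(x)/z},\qquad|\varphi|=1 .
$$
Expand $\cM(x)$ as in \eqref{a}. The terms of first order are $o(1/n)$ uniformly in $x\in[0,1]$, by the Riemann--Lebesgue lemma. The higher terms are $O(n^{-2})$. So if $y\in\cY$ has the data $\wt Y(0)=(C_1,C_2,0)^\top$ with $\max|C_j|=1$, then uniformly on $[0,1]$
$$
e^{-\kappa_2(x)}y(x)=C_1\varphi(x)+C_2+o(1/n).
$$
If $y$ has a zero in $[0,1]$, then $|C_1|=1+o(1)$. Consequently,
\begin{equation}\label{zeros}
\varphi(t)=\varphi(t')+o(1/n)\quad\text{for any two zeros } t,t'\in[0,1]\text{ of }y .
\end{equation}
The same formula shows that a multiple of $y_1$ equals $e^{-zx/2}(\sin\pi nx+o(1))$. The real part of this function lies in the line $\{y\in\cY:y(0)=0\}=\C y_1$. Hence $y_1$ has a zero in every subinterval of $[0,1]$ of length $2/n$.

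\emph{Step 3: comparison.} Let $t\in[0,1]$ be a zero of $y_1$. Then $\varphi(t)=1+o(1/n)$ by \eqref{zeros}, and $\mu_n^*(t)=\mu_n(t)=\lambda$ by \eqref{level}. Apply \eqref{level} and \eqref{zeros} to the second pair. We find that $\varphi^*(t)$ lies within $o(1/n)$ of a set of at most two points, which does not depend on $t$. Since
$$
\beta^*(t)-\beta(t)=z\Big(\frac{\varphi^*(t)}{\varphi(t)}-1\Big)+O(1/n),
$$
the values of $\beta^*-\beta$ at the zeros of $y_1$ lie within $o(1)$ of a set of at most two points. The function $\beta^*-\beta$ is continuous and independent of $n$, and the zeros become dense. So it takes at most two values. It is therefore constant, and it vanishes at $0$.
\end{proof}

\section{Sharpness}

\subsection{Coefficients with positive frequencies}
We use coefficients of the type introduced by Gasymov \cite{G}, for which $D$ can be computed. Fix a constant $a$. Put $e_k=e^{2\pi ikx}$, $\xi_k=2\pi ik$, $d(\zeta,\xi)=(\zeta+\xi)^3-\zeta^3$ and
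$$
R(\zeta,\xi,u)=\frac{2\zeta+au}{d(\zeta,u)}
\Big(\frac{2\zeta+2u+a\xi}{d(\zeta,\xi+u)}-\frac{2\zeta+a\xi}{2d(\zeta,\xi)}\Big).
$$
The function $R$ is homogeneous of degree $-4$. The zeros of $d(\cdot,\xi_k)$ are $\tau^2\nu k$ and $-\tau\nu k$.

\begin{lemma}\label{gas}
Let $p=\sum_{k=1}^{k_0}\wh p_ke_k$, $q=(a-1)p'$, and let $\lambda\ne(\nu n)^3$ for all $n\in\Z$. Then the quadratic term of the Taylor series of $\log(D/D^o)$ in $p$ is
$$
\sum_{\zeta^3=\lambda}\ \sum_{k,l}R(\zeta,\xi_k,\xi_l)\,\wh p_k\wh p_l .
$$
\end{lemma}

\begin{proof}
The equation is $y'''+2py'+ap'y=\zeta^3y$. It has the solution $y=e^{\zeta x}f(x,\zeta)$, $f=\sum_{j\ge0}f_je_j$, where $f_0=1$ and
$$
d(\zeta,\xi_j)f_j=-\sum_{k+l=j}(2\zeta+2\xi_l+a\xi_k)\wh p_kf_l .
$$
We have $|f_j|\le Cj^{-2}\max_{j-k_0\le l<j}|f_l|$. So the $f_j$ decay faster than any exponential, locally uniformly in $p$. Thus $f$ is entire in $x$, and $f-1$ tends to zero with its derivatives as $\Im x\to+\infty$. The Wronskian of the three solutions with $\zeta^3=\lambda$ is constant, so it is the same as for $p=0$. As $f$ is periodic, \eqref{D} gives $D=D^o\prod_{\zeta^3=\lambda}f(0,\zeta)$. The quadratic term of $\log f$ is $f^{(2)}-\frac12(f^{(1)})^2$, where $f^{(j)}$ is the part of degree $j$ in $p$. Two steps of the recursion give the claim.
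\end{proof}

\subsection{The remainder}

\begin{proof}[Proof of Theorem~\ref{T1} iii)]
Take $a=1$, that is, $q=0$. For $n\ge3$ let $b_n$ be the coefficient of $\alpha_1\alpha_2$ in the Taylor series of $\mu_n$ for $p=\alpha_1e_1+\alpha_2e_{n-1}$. Put $u=\xi_1$, $\xi=\xi_n$. By \eqref{int} and Lemma~\ref{gas}, $-b_n$ is the sum of the residues of
$$
3\zeta^2\big(R(\zeta,\xi-u,u)+R(\zeta,u,\xi-u)\big)
$$
in the discs $|\zeta-\tau_j\nu n|<1$. The only pole there is $\zeta=\tau^2\nu n$. At this point $\zeta+\xi=\tau\nu n$ and $d(\zeta,\xi-u)=d(\zeta+\xi,-u)$. Hence
\begin{align*}
-b_n&=\frac{\zeta^2}{\xi(2\zeta+\xi)}
\Big(\frac{(2\zeta+u)(2\zeta+\xi+u)}{d(\zeta,u)}+\frac{(2\zeta+\xi-u)(2\zeta+2\xi-u)}{d(\zeta+\xi,-u)}\Big)\\
&=\frac{2\zeta^2}{3u\xi}\Big(\frac1\zeta-\frac1{\zeta+\xi}\Big)+O\Big(\frac1n\Big)=\frac\tau{3\pi i}+O\Big(\frac1n\Big).
\end{align*}
For these coefficients $\gamma_n$ and all $I_j$ vanish, so that $r_{n,m}=\mu_n-(\nu n)^3$.

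Suppose that $n^sr_{n,m}(p)=O(\ve_n)$ for every real $p\in W_2^s$. By Baire's theorem, this estimate is uniform on some real ball, with center $p_*$. For $w\in\C^5$ let $F_n(w)$ be the value of $n^sr_{n,m}$ at
$$
w_0p_*+w_1\Re e_1+w_2\Im e_1+n^{-s}(w_3\Re e_{n-1}+w_4\Im e_{n-1}).
$$
By part ii), on every ball of $\C^5$ the functions $F_n$ with large $n$ are analytic and uniformly bounded. They tend to zero on a real neighborhood of $(1,0,0,0,0)$. By the theorems of Montel and Vitali, they tend to zero locally uniformly on $\C^5$, with all derivatives. But $b_n$ is the coefficient of $\alpha_1\alpha_2$ in $F_n(0,\alpha_1,i\alpha_1,\alpha_2,i\alpha_2)$. So $b_n\to0$, a contradiction.
\end{proof}

\subsection{The trace formula below $L^2$}

\begin{proof}[Proof of Theorem~\ref{T2} iii)]
We may assume that $1<r<2$. Take $a=\frac43$, that is, $q=p'/3$. By \eqref{TN}, the linear term of $\Sigma_N$ in $p$ vanishes. Let $P_N(p)$ be the quadratic term. By Lemma~\ref{count} and Cauchy's estimate, the term of degree $j$ is at most $CN^3(\|\psi\|_1/(\ve_*N))^j$. So $\Sigma_N=P_N(p)+O(1)$ for each fixed $p\in L^1$.

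Suppose that the statement is false. Then the continuous quadratic forms $\wt P_N(p)=P_N(p(\cdot+\frac12))-P_N(p)$ are bounded in $N$ at each real $p\in L^r$. Polarization and the uniform boundedness principle give
\begin{equation}\label{ub}
|\wt P_N(p)|\le C\|p\|_r^2\qquad\text{for all $N$ and all complex }p\in L^r .
\end{equation}
Put $N'=N+\frac12$. For $p$ as in Lemma~\ref{gas}, formula \eqref{int} and homogeneity give
\begin{gather*}
P_N(p)=\frac1{N'}\sum_{k,l}\Psi\Big(\frac k{N'},\frac l{N'}\Big)\wh p_k\wh p_l,\\
\Psi(x,y)=-\frac1{2\pi i}\oint_{|\zeta|=\nu}3\zeta^2R(\zeta,2\pi ix,2\pi iy)\,d\zeta .
\end{gather*}
For $x=y=\frac34$ the poles lie on the circles $|\zeta|=\frac34\nu$ and $|\zeta|=\frac32\nu$. So $\Psi$ is continuous near this point. To compute its value, put $\zeta=uw$ with $u=\frac{3\pi i}2$. The integrand becomes $u^{-1}3w^2R(w,1,1)dw$, where
$$
3w^2R(w,1,1)=-\frac{2w^2(3w+2)(2w+1)}{(3w^2+3w+1)^2(3w^2+6w+4)} .
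$$
This function is $O(w^{-2})$ at infinity. Its poles outside the contour are $w=-1\pm i/\sqrt3$, and their residues add up to $-\frac8{27}$. Hence $\Psi(\frac34,\frac34)=-\frac8{27u}\ne0$.

Fix a small $\ve>0$, and let $p$ be the sum of $e_k$ over all $k$ with $|k/N'-\frac34|\le\ve$. Then, for large $N$,
$$
|\wt P_N(p)|=\frac2{N'}\Big|\sum_{k+l\ \mathrm{odd}}\Psi\Big(\frac k{N'},\frac l{N'}\Big)\Big|\ge cN,\qquad c>0,
$$
where $k,l$ run over the same range. On the other hand, the standard bound for the Dirichlet kernel gives $\|p\|_r^2=O(N^{2-2/r})=o(N)$. This contradicts \eqref{ub}.
\end{proof}

\end{document}
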